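\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\fqn}{\bF_{q^n}}
\newcommand{\fqq}{\bF_{q^2}}
\newcommand{\Kb}{\breve K}
\newcommand{\Ob}{\breve{\cO}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\psit}{\widetilde\psi}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pr}{\mathrm{pr}}
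\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Deligne-Lusztig constructions and Fourier inversion]{Deligne-Lusztig constructions for division algebras via Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2012 Boyarchenko computed the representations of a $p$-adic division algebra that Lusztig's construction attaches to characters of level at most $2$ and, for quaternion algebras, to primitive characters of level $3$. We give short proofs of both theorems over an arbitrary non-Archimedean local field. The first rests on a theorem of Boyarchenko and Weinstein, which we deduce from Fourier inversion. One argument, valid for every character, shows both that the cohomology lies in a single degree and that it is irreducible.
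\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $D$ be the central division algebra of invariant $1/n$ over a non-Archimedean local field $K$ with residue field $\bF_q$, and let $L\subset D$ be an unramified extension of $K$ of degree $n$. Lusztig \cite{Lus79} attached to such a pair an infinite dimensional analogue of a Deligne-Lusztig variety. Its homology turns each smooth character $\te$ of $L^\times$ into a sequence of representations $R^i_\te$ of $D^\times$. Boyarchenko \cite[Thms.~5.3 and 5.20]{Boy12} identified the $R^i_\te$ with explicit induced representations when $\te$ has level $\leq 2$, and when $n=2$, $K$ has positive characteristic and $\te$ is primitive of level $3$.

\medbreak

The level $2$ case is governed by a variety $X$, the preimage of a hyperplane under the Lang map of a certain unipotent group $\bU$ over $\fqn$. Almost all of the difficulty lies in the following problem.

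\begin{probl}\label{prob:main}
For each character $\psi$ of the center of $\bU(\fqn)$, show that the $\psi$-part of $H^*_c(X,\ql)$ is an irreducible representation lying in one degree, and find that degree.
\end{probl}

Boyarchenko quotes the solution from his work with Weinstein \cite{BW16}. There the multiplicities of certain induced representations in $H^*_c(X,\ql)$ are found by induction along a chain of linear fibrations. Chan \cite{Cha20} treated all levels by an induction organized by the Howe factorization of $\te$, together with a separate proof that the alternating sum of the cohomology is irreducible. Ivanov and Nie \cite{IN24,IN25} passed to general groups. They combine vanishing results for local systems with the cohomology of the Hermitian curve, and prove irreducibility by a second argument that uses Steinberg's cross-section. Their vanishing method is developed further in \cite{Tak26,LNY26}.

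\medbreak

Our solution of Problem \ref{prob:main} uses no chain of fibrations, no stratification and no inner product formula, and it does not divide into cases. The group $\bU$ lies in a twisted polynomial ring, and $\psi$ is represented by a scalar $z$ in that ring. We spread the cohomology of $X$ out to a complex on an affine subspace of $\bU$. A one-line identity, \eqref{e:key} below, shows that this complex is the Fourier transform of a rank $1$ local system on the conjugacy class of $z$. The complex is therefore indecomposable, which means that only one degree and one irreducible representation occur. Artin's vanishing theorem then gives the degree.

\medbreak

For the level $3$ theorem we keep the one-variable vanishing argument of \cite[Prop.~2.10]{Boy12}, but apply it to the quotient by the torus. This exhibits the cohomology directly as an induced representation, so the classification of representations and the point count of \emph{op.~cit.}\ are not needed. We do not recover the results of Chan and of Ivanov and Nie in arbitrary level.

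\medbreak

Proving irreducibility through a Fourier transform is a familiar idea for character sheaves. The closest precedents we know are due to Lusztig \cite{Lus15} and Chen \cite{Che16}; see also \cite{BC24}. The link between Deligne-Lusztig characters and Fourier transforms of orbits goes back to Springer and Kazhdan \cite{Kaz77}. We are not aware of an earlier use of these ideas for Problem \ref{prob:main}.

\subsection*{Organization}
Section \ref{s:notation} fixes notation. Section \ref{s:principles} states the three classical theorems we quote and a general irreducibility criterion. Section \ref{s:unipotent} gives the answer to Problem \ref{prob:main}, and Section \ref{s:construction} defines the $R^i_\te$. Boyarchenko's two theorems appear in Section \ref{s:division} as Theorems \ref{t:level-2} and \ref{t:level-3}. The proofs are collected in Section \ref{s:proofs}; they assume no result of \cite{Boy12} or \cite{BW16}. The new argument occupies \S\S\ref{ss:proof-criterion}--\ref{ss:proof-a}.

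\section{Notation}\label{s:notation}

Let $p$ be the characteristic of $\bF_q$ and $\pi$ a uniformizer of $K$. The completed maximal unramified extension $\Kb$ of $K$ has ring of integers $\Ob$, residue field $k=\overline{\bF}_q$ and Frobenius $\vp$. The Teichm\"uller lift of $a\in k$ is $[a]$. We write $D=\bigoplus_{j=0}^{n-1}L\Pi^j$, with $\Pi^n=\pi$ and $\Pi a=\vp(a)\Pi$ for $a\in L$, and put $U^j_L=1+\pi^j\cO_L$ and $U^j_D=1+\Pi^j\cO_D$. The letter $\ze$ stands for a generator of $\fqn^\times$ and also for its Teichm\"uller lift.

\subsection{Cohomology}
Varieties are over $k$. Sheaves and representations have coefficients in $\ql$, where $\ell\neq p$, and Tate twists are omitted. We abbreviate $H^i_c(Y,\ql)$ to $H^i_c(Y)$. Groups act on cohomology by pullback, and $M[\chi]$ is the $\chi$-isotypic part of $M$. Universal homeomorphisms do not affect \'etale sheaves or their cohomology, so we may identify a variety with its perfection. In particular, $\Ob/\pi^h$ is an affine space with the Teichm\"uller digits as coordinates.

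\subsection{Additive characters}\label{ss:AS}
Fix a nontrivial character $\psi_0$ of $\bF_q$. For a regular function $f$, let $\cL(f)$ be the $\psi_0^{-1}$-part of the direct image of $\ql$ under the cover $u^q-u=f$. We write $f\sim f'$ if $f-f'$ has the form $u^q-u$ with $u$ regular; in that case $\cL(f)\cong\cL(f')$. On the line with coordinate $y$ one has $H^*_c(\bA^1,\cL(ay))=0$ for $a\in k^\times$.

Each character $\psi$ of $\fqn$ can be written as
\begin{equation}\label{e:z}
\psi(a)=\psi_0\bigl(\Tr_{\fqn/\bF_q}(za)\bigr)
\end{equation}
with a unique $z\in\fqn$. Its \emph{conductor} is the order $q^m$ of the field $\bF_q(z)$. The $\psi^{-1}$-part of the direct image of $\ql$ under the cover $u^{q^n}-u=f$ is $\cL(zf)$, as one sees from the map of covers $u\mapsto\sum_{j=0}^{n-1}(zu)^{q^j}$.

\section{General principles}\label{s:principles}

\subsection{Three classical theorems}
The Fourier transform on $D^b_c(\bA^r,\ql)$ is
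\[
\cF(\cN)=R\pr_{2!}\Bigl(\pr_1^*\cN\otimes\cL\bigl(\textstyle\sum_j\xi_jc_j\bigr)\Bigr),
\]
where $(\xi,c)$ are the coordinates on $\bA^r\times\bA^r$. Its stalk at $0$ is $R\Gamma_c(\bA^r,\cN)$. Besides proper base change and the projection formula, we use the following facts.

\begin{thm}\label{t:classical}
\begin{enumerate}[$($a$)$]
\item \textup{(Fourier inversion \cite[Thm.~1.2.2.1]{Lau87}.)} We have $\cF\circ\cF\cong(-1)^*[-2r]$. In particular, $\cF$ is an equivalence of categories.
\item \textup{(Artin vanishing and Poincar\'e duality \cite[Exp.~XIV, XVIII]{SGA4}.)} If $\cE$ is a local system on $\bA^r$, then $H^i_c(\bA^r,\cE)=0$ for $i<r$.
\item \textup{(\cite[Thm.~3.2]{DL76}.)} Let $s$ and $u$ be commuting automorphisms of an affine variety $Y$, with $s$ of finite order prime to $p$ and $u$ of $p$-power order. The alternating trace of $su$ on $H^*_c(Y)$ equals that of $u$ on $H^*_c(Y^s)$.
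\end{enumerate}
\end{thm}

\subsection{An irreducibility criterion}
Let $\bU$ be a connected algebraic group with a Frobenius endomorphism $\sg$, and put $G=\bU^\sg$. The Lang map $\La(g)=\sg(g)g^{-1}$ is a torsor for the right multiplication action of $G$. Thus for a local system $\cL$ on $\bU$, the spaces $M^i=H^i_c(\bU,\La^*\cL)$ are representations of $G$.

\begin{prop}[see \S\ref{ss:proof-criterion}]\label{p:criterion}
Let $W\subset\bU$ be a subvariety identified with $\bA^r$, and define $\beta:\bU\times W\to\bU$ by $\beta(g,c)=\sg(g)cg^{-1}$. Suppose that
\[
R\pr_{2!}\,\beta^*\cL\cong\cF(\cN)[-e]
\]
for an integer $e$ and a rank $1$ local system $\cN$ on $\bA^r$. Then $M^i=0$ for $i\neq r+e$, and $M^{r+e}$ is irreducible.
\end{prop}

\section{Results for a unipotent group}\label{s:unipotent}

\subsection{Setting}
Let $\cR=k\langle\tau\rangle/(\tau^{n+1})$, where $\tau a=a^q\tau$ for $a\in k$. We write its elements as $x=\sum_{j=0}^nx_j\tau^j$ and put $\la(x)=x_n$. Let $\sg$ be the ring endomorphism that raises each $x_j$ to the power $q^n$. From now on
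\[
\bU=\{g\in\cR: g_0=1\},\qquad G=\bU^\sg,\qquad X=\{g\in\bU:\la(\La(g))=0\}.
\]
The central subgroup $Z=\{1+a\tau^n:a\in\fqn\}$ of $G$ is identified with $\fqn$. The substitution $a\tau^j\mapsto[a]\Pi^j$ identifies $G$ with $U^1_D/U^{n+1}_D$. The group $\fqn^\times\ltimes G\subset\cR^\times$ acts on $X$ on the right, the element $tg$ acting by $x\mapsto t^{-1}xtg$.

Fix a character $\psi$ of $Z$, let $z$ and $m$ be as in \S\ref{ss:AS}, and put $r=n-n/m$.

\subsection{The representation $\rho_\psi$}
Following \cite[Thm.~3.8]{Boy12}, consider the groups
\begin{align*}
S&=\{g\in G: g_j=0\text{ whenever }m\nmid j\},\\
H&=\{g\in G: g_j=0\text{ whenever }m\nmid j\text{ and }j\leq n/2\}.
\end{align*}
Deleting the terms with $m\nmid j$ gives a homomorphism $\nu:H\to S$, because the product of two deleted terms is zero. The group $S$ is a quotient of the principal units of the division algebra generated by $L$ and $\Pi^m$. The center $K'$ of that algebra is unramified of degree $m$ over $K$, and its reduced norm induces a homomorphism $\Nm:S\to U^1_{K'}/U^2_{K'}=\bF_{q^m}$. Put
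\[
\psit(g)=\psi_0\bigl(\Tr_{\bF_{q^m}/\bF_q}(z\cdot\Nm\nu(g))\bigr)\qquad(g\in H).
\]
We need only two properties of this character. It extends $\psi$, since $\Nm|_Z$ is the trace, and it is invariant under conjugation by $\ze$.

\begin{lem}[see \S\ref{ss:proof-rho}]\label{l:rho}
Exactly one irreducible representation $\rho_\psi$ of $G$ contains $\psit$. If $m$ is odd or $n/m$ is even, then $\rho_\psi\cong\Ind_H^G\psit$. Otherwise $\Ind_H^G\psit$ is a sum of $q^{n/2}$ copies of $\rho_\psi$, the character $\psit$ extends to the group $\Gamma=H+\bF_{q^{n/2}}\tau^{n/2}$, and every such extension induces $\rho_\psi$.
\end{lem}

\subsection{The cohomology of $X$}
The next result is due to Boyarchenko and Weinstein \cite{BW16}, with the trace of $\ze$ computed in \cite{Boy12}.

\begin{thm}[see \S\S\ref{ss:proof-a} and \ref{ss:proof-b}]\label{t:X}
\begin{enumerate}[$($a$)$]
\item We have $H^i_c(X)[\psi]=0$ for $i\neq 2n-2-r$, and $M=H^{2n-2-r}_c(X)[\psi]$ is an irreducible representation of $G$.
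\item The trace of $\ze$ on $M$ is $(-1)^r$, and $M\cong\rho_\psi$.
\end{enumerate}
\end{thm}

\begin{rem}
The Frobenius eigenvalue found in \cite{BW16} also follows, although we will not need it. By Schur's lemma, $\sg$ acts on $M$ by a scalar $\alpha$. For $u\in Z$, the map $x\mapsto\sg(x)u$ has $|G|$ fixed points on $X$ if $u=1$, and none otherwise. The trace formula gives $(-1)^r\alpha\dim M=|G/Z|=q^{n(n-1)}$. Since $\dim\rho_\psi=q^{nr/2}$ by Lemma \ref{l:rho}, we get $\alpha=(-1)^rq^{n(2n-2-r)/2}$.
\end{rem}

\section{Lusztig's construction}\label{s:construction}

We restate the definitions of \cite[\S2]{Lus79} and \cite[\S4]{Boy12}, recording each matrix by its first row, and verify what is needed for them to make sense.

\subsection{Setting}
Let $V=\Kb\otimes_LD=\bigoplus_{j=0}^{n-1}\Kb\Pi^j$, filtered by $V_s=\sum_{j\geq s}\Ob\Pi^j$. The vectors in $V_s\setminus V_{s+1}$ are said to have \emph{order} $s$. The additive operator $\Phi(a\Pi^j)=\vp(a)\Pi^{j+1}$ commutes with right multiplication by $D$. Let $A(v)$ be the matrix with rows $v,\Phi v,\dotsc,\Phi^{n-1}v$, and put $N(v)=\det A(v)$. Lusztig's set, in its matrix form, is
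\[
\Xt=\{v\in V:N(v)\in K^\times\},
\]
and $(t,g)\in L^\times\times D^\times$ acts on it by $v\mapsto tvg$.

For $g\in D^\times$, the matrix $A(g)$ is that of right multiplication by $g$, so $N(g)\in K^\times$ is the reduced norm and $N(vg)=N(v)N(g)$. If $v$ has order $0$, then $A(v)$ is invertible and upper triangular modulo $\pi$. Hence the valuation of $N(v)$ is always the order of $v$. For $v\neq0$ put $\delta(v)=\vp(N(v))/N(v)$. Then
\begin{equation}\label{e:delta}
\delta(tvg)=\frac{\vp^n(t)}{t}\,\delta(v)\qquad(t\in\Kb^\times,\ g\in D^\times).
\end{equation}

\subsection{Truncations}
Let $h\geq1$ and let $v$ have order $0$. Adding to $v$ an element of $V_{n(h-1)+1}=\pi^{h-1}V_1$ multiplies $A(v)$ by $1+\pi^{h-1}E$, where $E$ is strictly upper triangular modulo $\pi$. This does not change $N(v)$ modulo $\pi^h$. We may therefore define $\Xt^{(s)}_h$ as the set of classes modulo $V_{s+n(h-1)+1}$ of vectors of order $s$ with $\delta(v)\equiv1\pmod{\pi^h}$. Thus $\Xt^{(s)}_h=\Xt^{(0)}_h\Pi^s$. Let $X_h\subset\Xt^{(0)}_h$ be the part where $v\in1+V_1$.

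A class of order $0$ is uniquely a product $t\cdot(1+b_1\Pi+\dotsb+b_{n-1}\Pi^{n-1})$ with $t\in(\Ob/\pi^h)^\times$ and $b\in B_h:=(\Ob/\pi^{h-1})^{n-1}$. By \eqref{e:delta}, the equation of $\Xt^{(0)}_h$ is
\begin{equation}\label{e:torsor}
\vp^n(t)/t=\delta(1+b_1\Pi+\dotsb+b_{n-1}\Pi^{n-1})^{-1}.
\end{equation}
By Lang's theorem, $\Xt^{(0)}_h$ is an $\cO_L^\times/U^h_L$-torsor over the affine space $B_h$ of dimension $d_h=(n-1)(h-1)$. The right side of \eqref{e:torsor} is $1$ modulo $\pi$. So the residue of $t$ lies in $\fqn^\times$, and $X_h$ is a $U^1_L/U^h_L$-torsor over $B_h$.

\subsection{Homology}
Put $H_i(\Xt^{(s)}_h)=H_c^{2d_h-i}(\Xt^{(s)}_h)$. A map of torsors is an isomorphism, so for $h\geq2$ we have
\[
U_L^{h-1}\backslash\Xt^{(0)}_h\cong\Xt^{(0)}_{h-1}\times_{B_{h-1}}B_h\cong\Xt^{(0)}_{h-1}\times\bA^{n-1}.
\]
This identifies $H_i(\Xt^{(s)}_{h-1})$ with the $U^{h-1}_L$-invariants in $H_i(\Xt^{(s)}_h)$.

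\begin{defin}
Set $H_i(\Xt)=\bigoplus_s\varinjlim_hH_i(\Xt^{(s)}_h)$. For a smooth character $\te$ of $L^\times$, let $R^i_\te$ be the representation of $D^\times$ on the $\te$-isotypic quotient\footnote{In \cite{Boy12} it is described as a subspace. Since $\pi\in L^\times$ shifts $s$, that subspace must be taken in the product over $s$; it is then isomorphic to the quotient used here.} of $H_i(\Xt)$.
\end{defin}

The following two reductions are also steps of the proof in \cite{Boy12}, where the second is quoted from \cite{BW16}. Note that $L^\times U^1_D=\pi^\bZ\cO_D^\times$.

\begin{lem}[see \S\ref{ss:proof-induction}]\label{l:induction}
Let $\te$ be trivial on $U^h_L$, and put $\chi=\te|_{U^1_L}$. For $t\in L^\times$ and $u\in U^1_D$, let $tu$ act on $H^*_c(X_h)[\chi]$ as $\te(t)$ times the pullback by $v\mapsto t^{-1}vtu$. Then
\[
R^i_\te\cong\Ind_{L^\times U^1_D}^{D^\times}H_c^{2d_h-i}(X_h)[\chi].
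\]
\end{lem}

\begin{lem}[see \S\ref{ss:proof-X2}]\label{l:X2}
There is an isomorphism $X_2\cong X$ that respects right multiplication by $G$ and conjugation by $\ze$, and that turns left multiplication by $1+\pi[a]\in U^1_L$ into multiplication by $1+a\tau^n\in Z$.
\end{lem}

\section{Results for division algebras}\label{s:division}

\subsection{Characters of level $\leq2$}
Here $K$ and $n$ are arbitrary.

\begin{thm}[see \S\ref{ss:proof-level-2}]\label{t:level-2}
Let $\te$ be a character of $L^\times$ that is trivial on $U^2_L$. Let $q^m$ be the conductor of $\psi(a)=\te(1+\pi[a])$, and put $r=n-n/m$. The representation $\rho_\psi$ of $U^1_D$ has a unique extension $\eta'_\te$ to $\pi^\bZ\cO_D^\times$ in which $\pi$ acts by $\te(\pi)$ and $\ze$ has trace $(-1)^r\te(\ze)$. We have
\[
R^r_\te\cong\Ind_{\pi^\bZ\cO_D^\times}^{D^\times}\eta'_\te,\qquad R^i_\te=0\quad\text{for }i\neq r.
\]
\end{thm}

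\subsection{Characters of level $3$}
Now let $n=2$. The group $L^\times U^2_D=\pi^\bZ\langle\ze\rangle U^2_D$ consists of the elements $a+b\Pi$ with $a\in L^\times$ and $b\in\pi a\cO_L$. If $\te$ is trivial on $U^3_L$, then $\te'(a+b\Pi)=\te(a)$ is a character of this group.\footnote{This is the character $\te'$ of \cite[Thm.~5.20]{Boy12}. The term $a_4\pi^4$ printed there should read $a_4\pi^2$, as it does in the proof given there.}

\begin{thm}[see \S\ref{ss:proof-level-3}]\label{t:level-3}
Let $n=2$, let $\te$ be trivial on $U^3_L$, and put $\chi=\te|_{U^1_L}$. Suppose that $\te$ is primitive, in the sense that $\psi(a)=\te(1+\pi^2[a])$ has conductor $q^2$.
\begin{enumerate}[$($a$)$]
\item We have $H^i_c(X_3)[\chi]=0$ for $i\neq2$, and $H^2_c(X_3)[\chi]$ is an irreducible representation of $U^1_D/U^5_D$.
\item We have $R^i_\te=0$ for $i\neq2$, and $R^2_\te\cong\Ind_{L^\times U^2_D}^{D^\times}\te'$.
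\end{enumerate}
\end{thm}

In \cite{Boy12} this theorem is stated for $K$ of characteristic $p$. Our proof does not use that hypothesis.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:criterion}}\label{ss:proof-criterion}
Put $\cK=R\pr_{2!}\,\beta^*\cL$. A representation $M$ of $G$ defines a local system $\cE(M)=(M\otimes\La_*\ql)^G|_W$ of rank $\dim M$ on $W$. The map
\[
\bU\times\La^{-1}(W)\longrightarrow\bU\times W,\qquad(g,x)\longmapsto(gx^{-1},\La(x)),
\]
is a torsor for the diagonal right action of $G$, and its composite with $\beta$ is $(g,x)\mapsto\La(g)$. So $\cK$ is the $G$-invariant summand of the compactly supported direct image of $\La^*\cL\boxtimes\ql$ on $W$. By base change and the projection formula, that direct image is $R\Gamma_c(\bU,\La^*\cL)\otimes(\La_*\ql)|_W$, with $G$ acting diagonally. Therefore
\begin{equation}\label{e:split}
\cK\cong\bigoplus_i\cE(M^i)[-i].
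\end{equation}

Since $\cF$ is an equivalence, $\End(\cK)=\End(\cN)=\ql$. Thus $\cK$ is nonzero and indecomposable. By \eqref{e:split}, exactly one $M^i$ is nonzero, and it is irreducible.

For this $i$, put $d=i-e$ and $\cE=\cE(M^i)$. Then $\cF(\cN)\cong\cE[-d]$, and inversion gives $\cF(\cE)\cong(-1)^*\cN[d-2r]$. Taking stalks at $0$, we find
\[
H^d_c(\bA^r,\cN)\neq0\qquad\text{and}\qquad H^{2r-d}_c(\bA^r,\cE)\neq0.
\]
By Theorem \ref{t:classical}(b), both $d$ and $2r-d$ are at least $r$. Hence $d=r$. \qed

\subsection{Proof of Theorem \ref{t:X}(a)}\label{ss:proof-a}
We apply Proposition \ref{p:criterion} to $\cL=\cL(z\la)$.

\subsubsection*{Step 1}
The map $(a,x)\mapsto(1+a\tau^n)x$ identifies $\bA^1\times X$ with the cover $a^{q^n}-a=\la(\La(g))$ of $\bU$. The deck transformation given by $b\in\fqn$ is $(a,x)\mapsto(a+b,\,x(1-b\tau^n))$. Translations act trivially on $H^2_c(\bA^1)$, so taking $\psi^{-1}$-parts yields an isomorphism of representations of $G$,
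\begin{equation}\label{e:shift}
H^i_c(\bU,\La^*\cL)\cong H^{i-2}_c(X)[\psi].
\end{equation}

\subsubsection*{Step 2}
For $x,y\in\cR$ we have
\[
\la(\sg(x)y)=\sum_{j=0}^n\bigl(y_{n-j}\,x_j^{q^{n-j}}\bigr)^{q^j}\sim\sum_{j=0}^ny_{n-j}\,x_j^{q^{n-j}}=\la(yx).
\]
Take $x=zg$ and $y=cg^{-1}$, with $g\in\bU$ and $c\in\cR$. Since $\sg(z)=z$, we obtain
\begin{equation}\label{e:key}
z\,\la\bigl(\sg(g)\,c\,g^{-1}\bigr)\sim\la\bigl(c\cdot g^{-1}zg\bigr).
\end{equation}

\subsubsection*{Step 3}
The set $I=\{1\leq j\leq n:m\nmid j\}$ has $r$ elements and is stable under $j\mapsto n-j$. Put
\[
W=1+\sum_{j\in I}k\tau^j\cong\bA^r,\qquad\bS=1+\sum_{j=1}^{n/m}k\tau^{mj}\cong\bA^{n/m}.
\]
Multiplication $\bS\times W\to\bU$ is an isomorphism of varieties, because the $j$th coefficient of $sw$ is $s_j+w_j$ plus a polynomial in earlier coefficients. The elements of $\bS$ commute with $z$. So for $g=sw$, the element $y=g^{-1}zg=w^{-1}zw$ depends only on $w$. The relation $wy=zw$ shows that
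\[
y_j=(z-z^{q^j})\,w_j+(\text{a polynomial in }w_1,\dotsc,w_{j-1}).
\]
As $z^{q^j}\neq z$ for $j\in I$, the functions $(y_j)_{j\in I}$ form a system of coordinates on $W$. Hence the functions $\xi_j=y_{n-j}^{q^j}$, $j\in I$, define a universal homeomorphism $\xi:W\to\bA^r$. In particular $\cL(y_n)\cong\xi^*\cN$ for a rank $1$ local system $\cN$ on $\bA^r$.

For $c\in W$, the right side of \eqref{e:key} equals $y_n+\sum_{j\in I}\xi_jc_j$. Thus
\[
\beta^*\cL\cong\xi^*\cN\otimes\cL\bigl(\textstyle\sum_j\xi_jc_j\bigr)\qquad\text{on }(\bS\times W)\times W.
\]
Pushing forward along $\bS$ produces a shift, and pushing forward along the first copy of $W$ is the Fourier transform. So $R\pr_{2!}\,\beta^*\cL\cong\cF(\cN)[-2n/m]$. Since $r+2n/m=2n-r$, Proposition \ref{p:criterion} and \eqref{e:shift} give the result. \qed

\subsection{Proof of Lemma \ref{l:rho}}\label{ss:proof-rho}
This is a standard application of Clifford theory. The group $C=1+\sum_{j>n/2}\fqn\tau^j\subset H$ is normal in $G$ and is the direct sum of its coordinate subgroups. Conjugation by $\ze$ multiplies the $j$th coordinate by $\ze^{q^j-1}$, which differs from $1$ for $0<j<n$. As $\psit$ is $\ze$-invariant, it follows that $\psit(1+x)=\psi(x_n)$ for $1+x\in C$. By the computation in Step 2 above, for $g\in G$ we get
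\[
\psit(1+gxg^{-1})=\psi_0\bigl(\Tr_{\fqn/\bF_q}\la(x\cdot g^{-1}zg)\bigr).
\]
So $g$ fixes $\psit|_C$ exactly when $g^{-1}zg$ and $z$ agree in degrees $<n/2$. The stabilizer of $\psit|_C$ is therefore
\[
H'=\{g\in G:g_j=0\text{ whenever }m\nmid j\text{ and }j<n/2\}.
\]
By Clifford's theorem, an irreducible representation of $H'$ containing $\psit|_C$ induces irreducibly to $G$. If $m$ is odd or $n/m$ is even, then $H'=H$, and Frobenius reciprocity finishes the proof.

Otherwise $n/2$ is an integer not divisible by $m$, and $g\mapsto g_{n/2}$ identifies $H'/H$ with $\fqn$. Put $u_a=1+a\tau^{n/2}$ and $Q=q^{n/2}$. For $s\in S$ we have
\[
u_asu_a^{-1}=s+(a\tau^{n/2}s-sa\tau^{n/2}),
\]
so $\nu(u_asu_a^{-1})=s$. Since $H=SC$, the group $H'$ fixes $\psit$. Hence $H'/\Ker\psit$ is a central extension of $\fqn$. Its commutator pairing is
\begin{equation}\label{e:pairing}
(a,b)\longmapsto\psi(ab^Q-a^Qb)=\psi_0\bigl(\Tr_{\fqn/\bF_q}((z-z^Q)ab^Q)\bigr).
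\end{equation}
This pairing is nondegenerate because $z^Q\neq z$, and $\bF_Q$ is a maximal isotropic subgroup, with preimage $\Gamma$ in $H'$. By the Stone-von Neumann theorem for finite groups, $H'$ has a unique irreducible representation containing $\psit$. It has dimension $Q$ and is induced by every extension of $\psit$ to $\Gamma$, and $\Ind_H^{H'}\psit$ is a sum of $Q$ copies of it. Inducing to $G$ proves the lemma. \qed

\subsection{Proof of Theorem \ref{t:X}(b)}\label{ss:proof-b}
We find the trace as in \cite{Boy12}. The fixed locus of $\ze$ in $X$ is the finite set $Z$. By Theorem \ref{t:classical}(c), for $u\in Z$ the alternating trace of $\ze u$ on $H^*_c(X)$ is $|Z|$ if $u=1$ and $0$ otherwise. So $\ze$ has alternating trace $1$ on $H^*_c(X)[\psi]$, and part (a) gives $\Tr(\ze;M)=(-1)^r$.

To identify $M$ we use the argument behind Glauberman's correspondence \cite{Gla68}. Consider the map
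\[
(H/Z)\times Z\longrightarrow\ze H,\qquad(g,u)\longmapsto g\ze g^{-1}u.
\]
It is injective, because $u$ is the $p$-part of the image and the centralizer of $\ze$ in $H$ is $Z$. By counting, it is bijective. If $\ze\gamma=g\ze g^{-1}u$, then $\psit(\gamma)=\psi(u)$ by the $\ze$-invariance of $\psit$. Hence
\[
\Tr(\ze\gamma;M)=(-1)^r\,\psit(\gamma)\qquad\text{for all }\gamma\in H.
\]
The operator $\ze\sum_{\gamma\in H}\psit(\gamma)^{-1}\gamma$ thus has nonzero trace on $M$, so $M$ contains $\psit$. By part (a) and Lemma \ref{l:rho}, $M\cong\rho_\psi$. \qed

\subsection{Proof of Lemma \ref{l:induction}}\label{ss:proof-induction}
The space of $U^h_L$-coinvariants of $H_i(\Xt)$ is $\bigoplus_sH_i(\Xt^{(s)}_h)$. A point of $\Xt^{(s)}_h$ has leading term $[a]\Pi^s$ with $a\in\fqn^\times$. Taking leading terms gives an equivariant map from $\bigsqcup_s\Xt^{(s)}_h$ to the discrete set $D^\times/U^1_D$, whose fiber over $1$ is $X_h$. The group $L^\times\times D^\times$ acts transitively on this set, and the stabilizer of $1$ is
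\[
\Delta=\{(t^{-1},tu):t\in L^\times,\ u\in U^1_D\}.
\]
So $\bigoplus_sH_i(\Xt^{(s)}_h)$ is compactly induced from the representation $H_c^{2d_h-i}(X_h)$ of $\Delta$.

Induce first to $(L^\times\times1)\Delta=L^\times\times L^\times U^1_D$. Since $\Delta\cap(L^\times\times1)=U^1_L\times1$, the $\te$-isotypic quotient of the result is $H_c^{2d_h-i}(X_h)[\chi]$. On it $(1,tu)=(t,1)(t^{-1},tu)$ acts as stated in the lemma. The remaining induction is from $L^\times U^1_D$ to $D^\times$. \qed

\subsection{Proof of Lemma \ref{l:X2}}\label{ss:proof-X2}
The module $V_1/V_{n+1}$ is killed by $\pi$, and $[a]\Pi^j\mapsto a\tau^j$ identifies it $k$-linearly with $\sum_{j\geq1}k\tau^j$. This identifies $(1+V_1)/V_{n+1}$ with $\bU$ and matches the three actions in the lemma. It remains to compare the equations of $X_2$ and $X$.

Let $v\in1+V_1$ correspond to $g\in\bU$. Then $\pi^{-1}\Phi^nv$ corresponds to $\sg(g)$, and $\Phi^jv$ corresponds to $\tau^jg$ for $j\geq1$. The vectors $v,\Phi v,\dotsc,\Phi^{n-1}v$ form an $\Ob$-basis of $V_0$, and $\pi^{-1}\Phi^nv\equiv v$ modulo $V_1$. So there are $c_j\in\Ob$ with
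\begin{equation}\label{e:relation}
\pi^{-1}\Phi^nv=(1+\pi c_n)\,v+c_1\Phi v+\dotsb+c_{n-1}\Phi^{n-1}v.
\end{equation}
The determinant of $\Phi v,\dotsc,\Phi^nv$ is $(-1)^{n-1}\pi\,\vp(N(v))$ by the definition of $\Phi$, and it is $(-1)^{n-1}\pi(1+\pi c_n)N(v)$ by \eqref{e:relation}. Hence $\delta(v)=1+\pi c_n$. On the other hand, modulo $V_{n+1}$ the relation \eqref{e:relation} reads $\sg(g)=\bigl(1+\sum_{j=1}^n\bar c_j\tau^j\bigr)g$, where the bar denotes reduction modulo $\pi$. So $\la(\La(g))=\bar c_n$. Both $X_2$ and $X$ are thus defined by $\bar c_n=0$. \qed

\subsection{Proof of Theorem \ref{t:level-2}}\label{ss:proof-level-2}
Apply Lemma \ref{l:induction} with $h=2$. By Lemma \ref{l:X2} and Theorem \ref{t:X}, the space $H_c^{2n-2-i}(X_2)[\chi]$ vanishes unless $i=r$. For $i=r$ it is an extension of $\rho_\psi$ in which $\pi$ acts by $\te(\pi)$ and $\ze$ has trace $(-1)^r\te(\ze)$. By Schur's lemma, the actions of $\ze$ in two such extensions differ by a scalar, and this scalar is $1$ because the trace is nonzero. \qed

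\subsection{Proof of Theorem \ref{t:level-3}}\label{ss:proof-level-3}
Let $z$ be given by \eqref{e:z}, so that $z^q\neq z$. Write the points of $X_3$ as $t\cdot\bigl(1+([x]+\pi[y])\Pi\bigr)$. Let $Y_x$ be the fiber of the coordinate $x$; it is a $U^1_L/U^3_L$-torsor over the $y$-line.

\subsubsection*{Step 1}
Fix $x\in k$ and put $f=xy^q+x^qy$. Since $N(1+b\Pi)=1-\pi b\,\vp(b)$, we have
\[
N\bigl(1+([x]+\pi[y])\Pi\bigr)\equiv(1-\pi[x]^{q+1})(1-\pi^2[f])\pmod{\pi^3}.
\]
Let $t_0\equiv1\pmod\pi$ solve \eqref{e:torsor} at $y=0$. Then $t_0(1+\pi^2[u])$ solves it at $y$ exactly when $u^{q^2}-u=f^q-f$. So the torsor $Y_x$ is induced from this $\fqq$-cover, and
\[
H^*_c(Y_x)[\chi]\cong H^*_c\bigl(\bA^1,\cL(-z(f^q-f))\bigr).
\]
As functions of $y$,
\begin{align*}
z(f^q-f)&=zx^qy^{q^2}+z(x^{q^2}-x)y^q-zx^qy\\
&\sim(z^q-z)(x^{q^2}-x)^q\,y^{q^2}.
\end{align*}
By \S\ref{ss:AS}, $H^*_c(Y_x)[\chi]=0$ unless $x\in\fqq$. By proper base change, restriction gives an isomorphism
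\begin{equation}\label{e:fibers}
H^i_c(X_3)[\chi]\cong\bigoplus_{x\in\fqq}H^i_c(Y_x)[\chi].
\end{equation}

\subsubsection*{Step 2}
Let $L^\times U^1_D$ act as in Lemma \ref{l:induction}. The group $L^\times$ rescales $x$ by elements of $\fqq^\times$, and $1+[a]\Pi+\dotsb\in U^1_D$ sends $x$ to $x+a$. So the summands in \eqref{e:fibers} are permuted transitively, and the stabilizer of $x=0$ is $L^\times U^2_D$.

For $x=0$ the right side of \eqref{e:torsor} is $1$, so $Y_0=(U^1_L/U^3_L)\times\bA^1$ with coordinates $(t,y)$. Hence $H^*_c(Y_0)[\chi]$ is a line in degree $2$. For $a+b\Pi\in L^\times U^2_D$, the map $v\mapsto a^{-1}v(a+b\Pi)$ on $Y_0$ fixes $t$ and is affine in $y$, so it acts trivially on this line. Thus $a+b\Pi$ acts on the line by $\te(a)$. We conclude that $H^*_c(X_3)[\chi]$ lies in degree $2$, where it equals
\[
\Ind_{L^\times U^2_D}^{L^\times U^1_D}\te'.
\]
Since $2d_3=4$, part (b) follows from Lemma \ref{l:induction}.

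\subsubsection*{Step 3}
The restriction of this representation to $U^1_D$ is induced from the character $\te'$ of the normal subgroup $U^2_D$. For $a,b\in\fqq$, the commutator of $1+[a]\Pi$ and $1+[b]\Pi^3$ is $1+\pi^2[ab^q-a^qb]$ modulo $U^5_D$. The value of $\te'$ on it is the pairing \eqref{e:pairing} with $Q=q$, which is nondegenerate. So the stabilizer of $\te'|_{U^2_D}$ in $U^1_D$ is $U^2_D$, and the induced representation is irreducible. This proves (a). \qed

\begin{thebibliography}{LNY26}

\bibitem[BC24]{BC24}
R.~Bezrukavnikov and C.~Chan, \emph{Generic character sheaves on parahoric subgroups}, arXiv:2401.07189.

\bibitem[Boy12]{Boy12}
M.~Boyarchenko, \emph{Deligne-Lusztig constructions for unipotent and $p$-adic groups}, arXiv:1207.5876.

\bibitem[BW16]{BW16}
M.~Boyarchenko and J.~Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $GL(n)$}, J. Amer. Math. Soc. \textbf{29} (2016), 177--236; arXiv:1109.3522.

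\bibitem[Cha20]{Cha20}
C.~Chan, \emph{The cohomology of semi-infinite Deligne--Lusztig varieties}, J. Reine Angew. Math. \textbf{768} (2020), 93--147; arXiv:1606.01795.

\bibitem[Che16]{Che16}
Z.~Chen, \emph{Generic character sheaves on reductive groups over a finite ring}, arXiv:1604.02016.

\bibitem[DL76]{DL76}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[Gla68]{Gla68}
G.~Glauberman, \emph{Correspondences of characters for relatively prime operator groups}, Canad. J. Math. \textbf{20} (1968), 1465--1488.

\bibitem[IN24]{IN24}
A.~B.~Ivanov and S.~Nie, \emph{The cohomology of $p$-adic Deligne--Lusztig schemes of Coxeter type}, arXiv:2402.09017.

\bibitem[IN25]{IN25}
A.~B.~Ivanov and S.~Nie, \emph{Convex elements and cohomology of deep level Deligne--Lusztig varieties}, arXiv:2503.13412.

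\bibitem[Kaz77]{Kaz77}
D.~Kazhdan, \emph{Proof of Springer's hypothesis}, Israel J. Math. \textbf{28} (1977), 272--286.

\bibitem[Lau87]{Lau87}
G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem[LNY26]{LNY26}
B.~Liu, S.~Nie and Z.~Yu, \emph{Deep level Deligne--Lusztig representations of convex type}, arXiv:2611.39676.

\bibitem[Lus79]{Lus79}
G.~Lusztig, \emph{Some remarks on the supercuspidal representations of $p$-adic semisimple groups}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 171--175.

\bibitem[Lus15]{Lus15}
G.~Lusztig, \emph{Generic character sheaves on groups over $\mathbf k[\epsilon]/(\epsilon^r)$}, arXiv:1508.05015.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. \textbf{305}, Springer, 1973.

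\bibitem[Tak26]{Tak26}
Y.~Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\end{thebibliography}

\end{document}
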